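# Negative association, real zeros and stability for the open exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brändén, Leander and Visontai asked whether the stationary measure of the open asymmetric exclusion process with unit boundary rates is negatively associated, whether its particle-number polynomial is real-rooted, and whether its multivariate partition function is stable. For every asymmetry parameter $q\ne1$ the answers are yes, yes and no. More generally, we determine exactly where each property holds in the three-parameter model.

## 1. Introduction

Consider particles on the sites $1,\dots,N$, with at most one per site. They hop right at rate $1$ and left at rate $q\ge0$. They enter at site $1$ at rate $\alpha>0$ and leave from site $N$ at rate $\beta>0$. There are no other boundary moves. Let $\mu_N$ be the stationary law of the occupation vector $\tau\in\{0,1\}^N$. With a normalization fixed in Section 2, put

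$$Z_N(x_1,\dots,x_N)\propto\sum_\tau\mu_N(\tau)\prod_i x_i^{\tau_i},\qquad P_N(t)=Z_N(t,\dots,t).$$

A measure is *negatively associated* if $\operatorname{Cov}(f,g)\le0$ for all nondecreasing $f,g$ depending on disjoint sets of coordinates. A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. Stability of $Z_N$ implies that $P_N$ is real-rooted and that $\mu_N$ is negatively associated [BBL].

Brändén, Leander and Visontai [BLV, Question 1 and the following paragraph] asked whether these three properties hold for $\alpha=\beta=1$ and $q\neq1$.

**Previous results.** The best results I know are the following.

* For $q=1$, real-rootedness is due to Frobenius when $\alpha=\beta=1$, and to Hitczenko and Janson [HJ] in general. Stability was proved in [BLV], using [BBL, W].
* For $q=0$ and $\alpha=\beta=1$, $P_N$ is a Narayana polynomial and is real-rooted. Here $\mu_N$ is a marginal of the uniform measure on Dyck paths, so negative association follows from [CTY] and [FM].
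* Schmid and Yang [SY] recently proved negative correlations for an auxiliary path measure related to $q=0$. They deduced concentration bounds in the maximal current phase and on its boundary.
* For $q<1$, fluctuations in the maximal current phase are not Gaussian [DEL, BW]. Failure of stability in that phase can be deduced from this, although we do not use it.

**Theorem.** *Let $\alpha,\beta>0$ and $q\ge0$.*

**(a)** *$\mu_N$ is negatively associated for every $N$ if and only if $\alpha+\beta+q\ge1$. It then remains so after applying external fields and conditioning on sites.*

**(b)** *$P_N$ is real-rooted for every $N$ if and only if $\min(\alpha,\beta)+q\ge1$ or $\alpha+\beta+q=1$. If $q\notin\{0,1\}$ and $\min(\alpha,\beta)+q>1$, the zeros of $P_N$ and $P_{N+1}$ are simple and strictly interlace.*

**(c)** *$Z_N$ is stable for every $N$ if and only if $q=1$ or $\alpha+\beta+q=1$.*

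*When the condition in (b) or (c) fails, the property fails for all large $N$.*

Apart from the cases listed above and the classical product measures at $\alpha+\beta+q=1$, these classifications are, to my knowledge, new. Taking $\alpha=\beta=1$ answers all three questions.

**Method.** Shin and Zeng [SZ] obtain $\gamma$-positivity of Eulerian polynomials from Jacobi continued fractions and their weighted Motzkin paths (Laguerre histories). We use the same device. Part (a) compares two copies of the weighted path, and part (c) takes limits of it. For (b), we represent the moments of the continued fraction at negative $t$ by variation-diminishing kernels.

For $\alpha=\beta=1$, our fraction (3) is the case $p=u=v=w=1$ of the one for $A_n(p,q,t,u,v,w)$ in [SZ, §3.1]. Hence (b) shows that

$$P_{n-1}(t)=\sum_{\sigma\in\mathfrak S_n}q^{(31\text{-}2)\sigma}\,t^{\operatorname{des}\sigma}$$

is real-rooted for every $q\ge0$.

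## 2. Paths and the continued fraction

Write $[x]=(1-q^x)/(1-q)$, with $[x]=x$ at $q=1$ and $0^0=1$. Put

$$a=\frac1\alpha,\quad b=\frac1\beta,\quad A=1-(1-q)a,\quad B=1-(1-q)b,\quad c=a+Ab.$$

Then $c=ab(\alpha+\beta+q-1)$ and $(1-q)c=1-AB$. Also $A\ge0$ if and only if $\alpha+q\ge1$.

Define a linear functional on words in the letters $D,E$ by $\langle1\rangle=1$ and

$$\langle Ew\rangle=a\langle w\rangle,\qquad\langle wD\rangle=b\langle w\rangle,\qquad\langle u(DE-qED-D-E)v\rangle=0.\tag{1}$$

The relations (1) determine a functional from its value at $1$. By the matrix ansatz [DEHP], $\mu_N(\tau)$ is proportional to the value of the word with $D$ at the occupied sites and $E$ at the empty ones. We therefore set

$$Z_N=\langle(E+x_1D)\cdots(E+x_ND)\rangle.$$

Reversing words and exchanging $D$ with $E$ exchanges $a$ with $b$. This symmetry preserves real-rootedness and stability.

For $h\ge0$ let $a_h=[h]+q^ha$, $b_h=[h]+q^hb$ and $c_h=[h]+q^hc$. Direct multiplication shows that the bidiagonal matrices

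$$D_{h,h}=b_h,\qquad D_{h,h+1}=c_h,\qquad E_{h,h}=a_h,\qquad E_{h,h-1}=[h]\tag{2}$$

satisfy $DE-qED=D+E$. This is the representation of [BECE], up to diagonal conjugation. Thus $\langle w\rangle$ is the $(0,0)$ entry of $w$, a sum over weighted Motzkin paths, and

$$\sum_{N\ge0}P_N(t)z^N=\cfrac1{1-(a_0+tb_0)z-\cfrac{t[1]c_0z^2}{1-(a_1+tb_1)z-\cfrac{t[2]c_1z^2}{\cdots}}}.\tag{3}$$

Replacing $a$ by $a_1=1+qa$ replaces $A$ by $qA$. We indicate dependence on $a$ when needed. The functional $\psi(w)=\langle(E+AD)w\rangle$ has $\psi(1)=c$ and

$$\psi(Ew)=a(a+A)\langle w\rangle+A(1+qa)\langle Dw\rangle=a_1\psi(w).$$

It also satisfies the other two relations in (1), so

$$\langle(E+AD)w\rangle_a=c\,\langle w\rangle_{a_1}.\tag{4}$$

For $A\ne0$ it follows that

$$P_{N+1}(t;a)=y_0P_N(t;a)+\frac{ct}{A}P_N(t;a_1),\qquad y_0=a\Bigl(1-\frac tA\Bigr).\tag{5}$$

If $c=0$, then (4) gives $\langle Dw\rangle=b\langle w\rangle$. Hence $Z_N=\prod_i(a+bx_i)$, and all three properties hold.

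## 3. Negative association

We have $\langle DE\rangle\langle ED\rangle-\langle DD\rangle\langle EE\rangle=abc$, so negative association of $\mu_2$ requires $c\ge0$. For the converse, continuity lets us assume that $c>0$ and $q\notin\{0,1\}$.

### 3.1. Paths with log-concave ends

If $A>0$, write $a=[m+\theta]$ with an integer $m\ge0$ and $0<\theta\le1$. If $A\le0$, put $\theta=1$. Define $\eta$ from $b$ in the same way.

Take the matrices (2) with $(a,b)$ replaced by $([\theta],[\eta])$. As in [ED], we move the boundary rates into vectors. Put $W_0=V_0=1$ and

$$W_{h+1}=\frac{a-[h+\theta]}{[h+1]}W_h,\qquad V_{h+1}=\frac{b-[h+\eta]}{[h+\theta+\eta]}V_h.$$

Then $WE=aW$ and $DV=bV$. The displayed ratios decrease while they are positive, and they either stay positive or reach exactly zero. Thus $W$ and $V$ are nonnegative and log-concave, with interval supports.

If both supports are infinite, then $q<1$, the matrix entries are bounded, and the product of the two ratios tends to $AB<1$. So in all cases the sums $WwV$ converge, and $WwV=\langle w\rangle WV$.

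It follows that $\mu_N$ is the $\tau$-marginal of a path measure. Choose $h_0\ge0$ and bits $\tau_i,\sigma_i$. Set $h_i=h_{i-1}+\tau_i+\sigma_i-1$, require $h_i\ge0$, and use the weight

$$W_{h_0}V_{h_N}\prod_{i=1}^N[h_{i-1}+\eta\tau_i+\theta\sigma_i].\tag{6}$$

Let $\mathcal C$ be the class of laws of

$$\omega=(h_0,\tau_1,\sigma_1,\dots,\tau_N,\sigma_N,-h_N)$$

obtained from (6) with two changes. We allow any finitely supported nonnegative log-concave $W,V$ with interval supports, and we allow a nonnegative factor depending on each single bit.

The coordinates of $\omega$ sum to $N$, and $\mathcal C$ is closed under conditioning a coordinate to lie in an interval. By truncating $W,V$ and taking a limit, part (a) follows once every law in $\mathcal C$ is shown to be negatively associated.

### 3.2. Two copies of the path

**Lemma 1.** *For a law in $\mathcal C$, distinct coordinates $j,k$ and nondecreasing $F,G$, we have $\operatorname{Cov}(F(\omega_j),G(\omega_k))\le0$.*

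*Proof.* Let $\tilde\omega$ be an independent copy. It suffices to show that

$$\bigl(F(\omega_j)-F(\tilde\omega_j)\bigr)\bigl(G(\omega_k)-G(\tilde\omega_k)\bigr)$$

has nonpositive expectation given $\omega+\tilde\omega$. This conditioning fixes $H_i=h_i+\tilde h_i$ and the product of all single-bit factors.

Put $\delta_i=h_i-\tilde h_i$, $\varepsilon_i=\tau_i-\tilde\tau_i$ and $\varepsilon_i'=\sigma_i-\tilde\sigma_i$. Each bit difference ranges over $\{0\}$ or over $\{\pm1\}$, and $\delta_i=\delta_{i-1}+\varepsilon_i+\varepsilon_i'$.

Call a function on the even integers, or on the odd integers, a *bell* if it is nonnegative, finitely supported, even and nonincreasing in $|\delta|$. Call it *odd-positive* if it is odd and nonnegative for $\delta>0$. By log-concavity, $W_{h_0}W_{\tilde h_0}$ and $V_{h_N}V_{\tilde h_N}$ are bells in $\delta_0$ and $\delta_N$.

Step $i$ contributes $g_i(\delta_{i-1}+\eta\varepsilon_i+\theta\varepsilon_i')$, where $T_i=H_{i-1}+\eta(\tau_i+\tilde\tau_i)+\theta(\sigma_i+\tilde\sigma_i)$ and

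$$g_i(x)=\Bigl[\frac{T_i+x}2\Bigr]\Bigl[\frac{T_i-x}2\Bigr]=\frac{1+q^{T_i}-2q^{T_i/2}\cosh(\frac x2\log q)}{(1-q)^2}\qquad(|x|\le T_i).$$

Extend $g_i$ by zero. It is even, nonnegative, nonincreasing in $|x|$, and concave on $[-T_i,T_i]$. A step from height $0$ to $-1$ has weight $[0]=0$, so all nonzero terms automatically have $|\delta_i|\le H_i$.

Summing over one step from the right applies the operator

$$(KR)(\delta)=\sum_{\varepsilon,\varepsilon'}g(\delta+\eta\varepsilon+\theta\varepsilon')\,R(\delta+\varepsilon+\varepsilon').$$

Put $r=\eta+\theta$ and $d=|\eta-\theta|$, so that $d\le r\le2-d$. We need three facts.

**(i) $K$ maps bells to bells.** Evenness is clear. For $\delta\ge0$, compare the sums at $\delta$ and $\delta+2$ term by term, using $|x|\le|x+2|$ for $x\ge-1$. This works unless $\delta=0$ and both differences range over $\{\pm1\}$. In that case

$$\begin{aligned}(KR)(2)&=g(2+r)R(4)+g(2-d)R(2)+g(2+d)R(2)+g(2-r)R(0)\\&\le2g(r)R(2)+2g(d)R(0)=(KR)(0).\end{aligned}$$

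**(ii) With a factor $-\varepsilon$ or $-\varepsilon'$ inserted, $K$ maps bells to odd-positive functions.** Oddness is clear. For $\delta\ge1$, both $\delta+\theta\varepsilon'$ and $\delta+\varepsilon'$ are nonnegative. So the term with $\varepsilon=1$ is at most the term with $\varepsilon=-1$. The argument for $\varepsilon'$ is the same.

**(iii) $K$ preserves odd-positivity.** For $\delta>0$, a negative term can occur only when $\delta=1$ and $\varepsilon=\varepsilon'=-1$. Then $H_{i-1}$ is odd, so $T_i\ge1+r$. By concavity, the total coefficient of $R(1)$ is

$$g(1+d)+g(1-d)-g(1-r)\ge g(1+r)\ge0.$$

Summing from the left applies an operator of the same form, with $(\eta,\theta)$ replaced by $(1-\eta,1-\theta)$ and the signs of $\varepsilon,\varepsilon'$ reversed. It therefore satisfies (i), and it satisfies (ii) with the factor $+\varepsilon$ or $+\varepsilon'$.

Suppose that $j$ precedes $k$ and that they are not the two bits of one step. For a bit, the difference of $F$-values or $G$-values is a nonnegative multiple of the bit difference. For $h_0$ it is odd-positive in $\delta_0$. For $-h_N$ it is the negative of an odd-positive function of $\delta_N$.

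Cut the path just after the step containing $j$, or at time $0$ if $\omega_j=h_0$. By (i) and (ii), the sum to the left of the cut is odd-positive. By (i)–(iii), the sum to the right is the negative of an odd-positive function. Their inner product is nonpositive, as required.

Finally let $j,k$ be the bits of step $i$. We may assume that both differences range over $\{\pm1\}$. The sums on the two sides of the step are bells, hence nonnegative combinations of indicators of symmetric intervals. So we may take them to be the indicators of $|\delta|\le l$ and $|\delta|\le l'$, where $l\le H_{i-1}$ and $l,l',\delta$ have the parity of $H_{i-1}$.

Put $m=\min(l,l')$ and $\Gamma(x)=\sum_{|\delta|\le m}g(\delta+x)$. This function is even and concave on $|x|\le T_i-m$. The required inequality is

$$\sum_{|\delta|\le l,\ |\delta+2|\le l'}g(\delta+r)\le\Gamma(d).$$

If $l\le l'$, the left side is at most $\Gamma(r)$. If $l\ge l'+2$, it equals $\Gamma(2-r)$. In each case the argument is at least $d$ and lies in the interval of concavity. This proves the inequality. ∎

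### 3.3. From pairs to negative association

We adapt the induction of Feder and Mihail [FM] to integer coordinates. Both steps use induction on the size of the support of a law in $\mathcal C$.

*Step 1. If $f$ is nondecreasing and does not depend on $\omega_k$, then $\mathbb E[f\mid\omega_k]$ is nonincreasing in $\omega_k$.*

It suffices to compare consecutive values, so by conditioning we may assume that $\omega_k$ takes two values. Let $T$ be the event that it takes the larger one. If $T$ contains only one support point $\omega^*$, Lemma 1 gives $\omega_j\ge\omega_j^*$ on $T^c$ for all $j\ne k$. The claim follows.

Otherwise we use $\sum_j\operatorname{Cov}(f,\omega_j\mid T)=0$. Writing each coordinate in terms of threshold indicators, we find an event $U=\{\omega_j\ge m\}$ with

$$0<\mathbb P(U\mid T)<1,\qquad\mathbb E[f\mid T\cap U]\ge\mathbb E[f\mid T\cap U^c].$$

Lemma 1 gives $\mathbb P(U\mid T)\le\mathbb P(U\mid T^c)$. Hence

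$$\mathbb E[f\mid T]\le\mathbb P(U\mid T^c)\,\mathbb E[f\mid T\cap U]+\mathbb P(U^c\mid T^c)\,\mathbb E[f\mid T\cap U^c]\le\mathbb E[f\mid T^c].$$

The last inequality is the induction hypothesis for the laws conditioned on $U$ and on $U^c$.

*Step 2.* Let $f,g$ be nondecreasing functions of disjoint coordinate sets $I,J$, with $f$ not almost surely constant. Step 1 gives $\operatorname{Cov}(f,\omega_j)\le0$ for $j\notin I$, so $\sum_{j\in I}\operatorname{Cov}(f,\omega_j)\ge0$. Thus some nontrivial event $U=\{\omega_j\ge m\}$ with $j\in I$ has $\operatorname{Cov}(f,1_U)\ge0$. Step 1 also gives $\operatorname{Cov}(g,1_U)\le0$. Now

$$\operatorname{Cov}(f,g)=\mathbb E\operatorname{Cov}(f,g\mid1_U)+\operatorname{Cov}\bigl(\mathbb E[f\mid1_U],\mathbb E[g\mid1_U]\bigr).$$

The first term is nonpositive by induction, and the second by the choice of $U$. This proves (a). ∎

## 4. Real zeros

The main step is the following.

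**Proposition 2.** *Let $q>0$, $q\ne1$ and $A,B>0$. For $s>0$, the numbers $P_N(-s)$ and $P_{N+1}(-s)$ are not both zero.*

### 4.1. Preliminaries

Fix $t=-s$ and put

$$y(z)=\frac{(1-z)(1+s/z)}{1-q},\qquad\varphi(z)=(z-A)(z+sB).$$

Then $y(A)$ is the number $y_0$ in (5). Expansion gives

$$(1-q)\bigl(y(z)-y(\zeta)\bigr)=(\zeta-z)\Bigl(1+\frac s{\zeta z}\Bigr),\tag{7}$$

$$(1-q)^2\,zy'(z)\bigl(y(z)-a+sb\bigr)=\varphi(z)-\varphi(-s/z).\tag{8}$$

We will use two solutions of the Pearson equation of the Al-Salam–Chihara polynomials,

$$\varphi(qz)\Lambda(qz)=\varphi(-s/z)\Lambda(z).\tag{9}$$

Write $(x_1,\dots,x_n;p)_\infty=\prod_{i}\prod_{k\ge0}(1-x_ip^k)$.

**Lemma 3.** *Suppose that for $a$, and for each of its iterates under $a\mapsto a_1$, a linear functional $\mathcal L_a$ on polynomials in $y$ satisfies*

$$\mathcal L_a(1)=1,\qquad\mathcal L_a(y)=a-sb,\qquad\mathcal L_a\bigl((y-y_0)F\bigr)=C_a\mathcal L_{a_1}(F)$$

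*for all polynomials $F$, with $C_a$ independent of $F$. Then $\mathcal L_a(y^N)=P_N(-s)$.*

*Proof.* Taking $F=1$ gives $C_a=-cs/A$. Now use (5) and induction on $N$. ∎

Let $S(u)$ be the number of sign changes of a function on $\mathbb R$ or a sequence on $\mathbb Z$, ignoring zeros. An upper bound on $S$ passes to pointwise limits. We use the following classical variation-diminishing facts [K]:

* Convolving a bounded continuous function with a one-sided exponential density does not increase $S$.
* Multiplying the Laurent series of a summable sequence by $z+\zeta$ with $\zeta\ge0$, or by $1/(z-\zeta)$ with $0<\zeta\ne1$, does not increase $S$.

All Laurent expansions are taken on $|z|=1$, and $S$ of a Laurent series means $S$ of its coefficient sequence.

A *dip* of $u$ is a triple $x_1<x_2<x_3$ such that $u(x_2)=0$, $u(x_1)u(x_3)>0$, and $u$ has no sign change on $[x_1,x_3]$. Let $\partial u$ denote the derivative of a function, or the difference $u_m-u_{m-1}$ of a sequence.

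**Lemma 4.** *Let $u\not\equiv0$ be a $C^1$ function or a sequence that tends to $0$ at $\pm\infty$, with $S(u)<\infty$. Then $S(\partial u)\ge S(u)+1$. If $u$ has a dip, then $S(\partial u)\ge S(u)+3$.*

*Proof.* Choose $S(u)+1$ points at which $u$ alternates in sign. Together with $\pm\infty$, they give $S(u)+2$ consecutive increments of alternating sign. If there is a dip, choose $x_1$ as one of the points and insert $x_2,x_3$ after it. This adds two alternating increments. ∎

### 4.2. Proof of Proposition 2 for $q>1$

Here $A,B>1$. For $k\ge0$ put $y_k=y(Aq^k)$ and $\bar y_k=-y(q^{-k}/B)$. Both sequences are positive, strictly increasing and of geometric growth. Let $\mathcal E_k,\bar{\mathcal E}_k$ be independent standard exponential variables, and let $f$ be the density of

$$\sum_{k\ge0}\bigl(\mathcal E_k/y_k-\bar{\mathcal E}_k/\bar y_k\bigr).$$

Then $f>0$ and

$$f(x)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{-ivx}}{\Pi(iv)}\,dv,\qquad\Pi(y)=\prod_{k\ge0}\Bigl(1-\frac y{y_k}\Bigr)\Bigl(1+\frac y{\bar y_k}\Bigr).$$

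Since $1/\Pi(iv)$ decays faster than any power, $f$ is smooth and all its derivatives vanish at $\pm\infty$. We claim that

$$P_N(-s)=(-1)^Nf^{(N)}(0)/f(0).\tag{10}$$

Define $\mathcal L_a(y^N)$ to be the right side. Replacing $a$ by $a_1$ deletes the factor $1-y/y_0$ from $\Pi$, so the third condition of Lemma 3 holds. It remains to compute $\mathcal L_a(y)$.

By (7), $\Pi(y(z))$ is a constant multiple of

$$\Bigl(\frac zA,-\frac s{Az},\frac1{Bz},-\frac z{sB};\frac1q\Bigr)_\infty.$$

Hence $\Lambda(z)=1/\Pi(y(z))$ satisfies (9). Put $z_k=Aq^k$ and $r_k=-1/\Pi'(y_k)$. Let $\rho_k$ be the residue of $\varphi(z)\Lambda(z)/z$ at $z_k$. The definition and (9) give, respectively,

$$\rho_k=-\frac{\varphi(z_k)\,r_k}{z_ky'(z_k)},\qquad\rho_{k+1}=-\frac{\varphi(-s/z_k)\,r_k}{z_ky'(z_k)}.$$

Therefore $\rho_0=0$, $r_{k+1}/r_k=O(q^{-2k})$ and $\rho_k\to0$. By (8),

$$(1-q)^2\sum_kr_k(y_k-a+sb)=\sum_k(\rho_{k+1}-\rho_k)=0.\tag{11}$$

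If we omit the variables $\mathcal E_k$ with $k\ge M$, partial fractions show that the density at $x\ge0$ is

$$\sum_{k<M}r_ke^{-y_kx}\prod_{j\ge M}(1-y_k/y_j).$$

The products lie in $[0,1]$ and tend to $1$. Dominated convergence gives $f(x)=\sum_kr_ke^{-y_kx}$ for $x\ge0$. So (11) says that $\mathcal L_a(y)=a-sb$, and (10) follows.

We now use the classical argument for Pólya frequency functions, as in [HW]. The density of $\sum_{k\le n+1}\mathcal E_k/y_k$ has a bounded continuous $n$th derivative. This derivative vanishes on $(-\infty,0]$ and is a nontrivial combination of $n+2$ exponentials on $[0,\infty)$. Such a combination has at most $n+1$ zeros, and one is at $0$. So it has at most $n$ sign changes.

Convolving with the remaining exponential densities and passing to the limit gives $S(f^{(n)})\le n$ for all $n$. By Lemma 4, $S(f^{(n)})=n$, and no $f^{(n)}$ has a dip.

Suppose that $P_N(-s)=P_{N+1}(-s)=0$. The sequence $P_n(-s)$ is not eventually zero, because (3) gives

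$$\det\bigl(P_{i+j}(-s)\bigr)_{i,j=0}^n=\prod_{h=1}^n\bigl(-s[h]c_{h-1}\bigr)^{n+1-h}\ne0.$$

Thus for some $n$ we have $f^{(n)}(0)=f^{(n+1)}(0)=0\ne f^{(n+2)}(0)$. This gives a dip of $f^{(n)}$, a contradiction. ∎

### 4.3. Proof of Proposition 2 for $0<q<1$

Here $0<A,B<1$. We choose a solution of (9) that has only negative zeros and positive poles. With $\kappa=\sqrt{B/A}$, put

$$\Theta(z)=\Bigl(-q^{1/4}\kappa z,-\frac{q^{1/4}}{\kappa z};q^{1/2}\Bigr)_\infty,\qquad\Lambda(z)=\Theta(z)\,\frac{\bigl(-qs/(Az),\,-qz/(sB);q\bigr)_\infty}{(A/z,\,Bz;q)_\infty}.$$

We have $\Theta(q^{1/2}z)=\Theta(z)/(q^{1/4}\kappa z)$, so $\Theta(qz)/\Theta(z)=A/(qBz^2)$. Under $z\mapsto qz$, the other factor of $\Lambda$ is multiplied by

$$\frac{(1+s/(Az))(1-Bz)}{(1+qz/(sB))(1-A/(qz))}=\frac{qBz^2}A\cdot\frac{\varphi(-s/z)}{\varphi(qz)}.$$

Hence (9) holds. Let $\operatorname{CT}$ denote the constant term, and set

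$$\mathcal L_a(F)=\frac{\operatorname{CT}\bigl(zy'(z)F(y(z))\Lambda(z)\bigr)}{\operatorname{CT}\bigl(zy'(z)\Lambda(z)\bigr)}.$$

The denominator is nonzero, since $(1-q)zy'=-(z+s/z)$ and $\Lambda$ has positive Laurent coefficients.

The function $\varphi\Lambda$ is holomorphic on $qA<|z|<1/B$, so $\varphi(qz)\Lambda(qz)$ and $\varphi(z)\Lambda(z)$ have the same constant term. By (8) and (9), $\mathcal L_a(y)=a-sb$.

Replacing $A$ by $qA$ multiplies $\Theta$ by a constant times $z$, and the other factor by $(1-A/z)(1+s/(Az))$. By (7), it multiplies $\Lambda$ by a constant times $y(z)-y_0$. So Lemma 3 applies. Integration by parts gives a constant $C\neq0$ with

$$(N+1)P_N(-s)=C\operatorname{CT}\bigl(y(z)^{N+1}z\Lambda'(z)\bigr).\tag{12}$$

**Lemma 5.** *For $n\ge0$, we have $S\bigl((1-z)^n\Lambda'\bigr)\le n+1$.*

The factorization in the proof is in the spirit of the theory of bell-shaped sequences [KW].

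*Proof.* Keep $M$ factors in each of the four numerator products of $\Lambda$, and $3M$ factors in each of the two denominator products. These truncations converge uniformly near $|z|=1$, so it suffices to treat them.

A truncation has the form $U/Q$. Here $U$ has degree $5M$ and only nonpositive zeros. The polynomial $Q$ has degree $6M$ and simple positive zeros $\zeta_j\ne1$.

The polynomial $U'Q-UQ'$ has degree $11M-1$. Since $U/Q$ vanishes at $-\infty$, Rolle's theorem gives it $5M$ nonpositive zeros, counted with multiplicity. Its values at consecutive $\zeta_j$ alternate in sign, so its remaining $6M-1$ zeros interlace the $\zeta_j$. Thus

$$\Bigl(\frac UQ\Bigr)'=\frac{\tilde U}Q\sum_j\frac{e_j}{z-\zeta_j},\qquad e_j>0,$$

where $\tilde U$ has only nonpositive zeros. Multiplication by $\tilde U/Q$ does not increase $S$.

The coefficient of $z^m$ in $(1-z)^n\sum_je_j/(z-\zeta_j)$ is

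$$\sum_{\zeta_j<1}e_j(1-\zeta_j)^n\zeta_j^{-m-1}\quad(m<0),\qquad-\sum_{\zeta_j>1}e_j(1-\zeta_j)^n\zeta_j^{-m-1}\quad(m\ge n).$$

Each tail has constant sign, and only $n$ indices lie between them. So there are at most $n+1$ sign changes. ∎

Put $G_{n,k}=(1-z)^n(1+s/z)^kz\Lambda'$. Multiplication by $1-z$ acts as $\partial$ on coefficients, so Lemmas 4 and 5 give

$$n\le S(G_{n,k})\le n+1.$$

No $G_{n,k}$ has a dip, since a dip would give $S(G_{n+1,k})\ge n+3$.

Suppose that $P_N(-s)=P_{N+1}(-s)=0$. Put $n=N+1$ and write $G_{n,n}=\sum u_mz^m$. By (12),

$$u_0=0,\qquad u_{-1}=su_1.$$

The function $G_{n,n}$ has poles at $A$ and $1/B$, so $u_m\ne0$ for infinitely many $m$ of each sign. Let $i<0<j$ be the indices nearest to $0$ with $u_i,u_j\ne0$.

If $u_iu_j>0$, then $u$ has a dip. If $u_iu_j<0$, the relation $u_{-1}=su_1$ forces $u_{-1}=u_1=0$. Then $\partial u$ equals $-u_i$ at $i+1$, equals $u_j$ at $j$, and vanishes at the indices between. So $G_{n+1,n}$ has a dip. Both cases are impossible. ∎

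### 4.4. Sufficiency in (b)

Fix $N$. The parameter regions

$$\{0<q<1,\ 0<a,b<1/(1-q)\}\qquad\text{and}\qquad\{q>1,\ a,b>0\}$$

are connected. In each, consider the set on which $P_N$ and $P_{N+1}$ have real, simple, strictly interlacing zeros. This set is open.

It is also relatively closed. At a limit point the zeros interlace weakly, and they are negative because the coefficients are positive. Proposition 2 excludes common zeros, so the interlacing is strict.

The set is nonempty in both regions. Indeed, both have $a=b=q=1$ in their closure, and there we have consecutive Eulerian polynomials, whose strict interlacing is classical.

So strict interlacing holds throughout both regions. Taking limits gives real-rootedness whenever $q\ge0$ and $A,B\ge0$. The case $c=0$ was treated in Section 2.

### 4.5. Necessity in (b)

By symmetry, assume that $A<0$ and $c\ne0$. Then $q<1$, and with $\ell=1/(1-q)$ we have $a>a_1\ge\ell$. Conjugating $E+tD$ by a diagonal matrix and bounding its absolute row sums gives

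$$P_N(t)\le\bigl(\max(a,\ell)+t\max(b,\ell)+C\sqrt t\bigr)^N\qquad(t>0),\tag{13}$$

with $C$ independent of $t$ and $N$. Iterating (5) gives

$$\frac{P_N(t;a)}{y_0^N}=1+\frac{ct}A\sum_{k<N}\frac{P_k(t;a_1)}{y_0^{k+1}}.$$

Apply (13) with $a_1$ in place of $a$. For small $t>0$, the right side converges to a limit of the form $1+O(t)$. Therefore

$$P_N(t)^{1/N}\longrightarrow a(1+t/|A|)\tag{14}$$

for small $t>0$.

Suppose that infinitely many $P_N$ are real-rooted. Along this subsequence, $N^{-1}\log P_N$ is holomorphic on $\mathbb C\setminus(-\infty,0]$. Its derivative is bounded by the reciprocal of the distance to the cut. By Vitali's theorem, (14) holds along the subsequence for all $t>0$.

If $B\ge0$, then $b\le\ell<a/|A|$, and this contradicts (13) for large $t$. If $B<0$, the symmetric form of (14) says that the limit is $b(t+1/|B|)$ for large $t$. Equality of the two linear functions forces $AB=1$, contradicting $c\ne0$. This proves (b). ∎

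## 5. Stability

Stability holds for $q=1$ by [BLV], and for $c=0$ by Section 2.

For the converse we use standard closure properties [BBL, W]. Stable polynomials, together with $0$, are closed under real specialization, positive rescaling of variables, identification of variables, and limits of bounded degree. The homogeneous components of a stable polynomial with nonnegative coefficients are stable or zero [BBL, §4].

Since $Z_{N+1}(0,x_1,\dots,x_N)=aZ_N(x_1,\dots,x_N)$, failure for one $N$ implies failure for all larger $N$. So suppose that $q\ne1$, $c\ne0$, and every $Z_N$ is stable.

By (b), $A,B\ge0$. It follows that $ABq^k\ne1$ for all $k\ge0$. The left side of (4) specializes the first variable to the real number $A$. Iterating (4) and using symmetry, we find that all $Z_N$ are stable for every parameter pair $(a_k,b_l)$.

Fix $M\ge3$. Form the multiaffine polynomial in $2M$ variables whose coefficients are

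$$\langle w_1E^Lw_2E^R\rangle,\tag{15}$$

where $w_1,w_2$ have length $M$ and contain three letters $D$ in total. It is a homogeneous component of a specialization of $Z_{2M+L+R}$, so it is stable. Let $j$ be the number of letters $D$ in $w_1$, and put $p=\min(q,1/q)\in[0,1)$.

We claim that for each $\epsilon>0$, a limit of rescalings of these polynomials has coefficients $m_j(\epsilon)$ that depend only on $j$ and $\epsilon$, and that

$$m_j(\epsilon)=1+\epsilon(C+C'p^j)+O(\epsilon^2),\qquad C'\ne0.\tag{16}$$

*Case $q>1$.* The $a_h$ are strictly increasing, so $(E^R)_{h,0}$ is asymptotic to a positive multiple of $a_h^R$. Divide (15) by $(E^R)_{3,0}$ and let $R\to\infty$. The only surviving path for $w_1E^Lw_2$ is the one in which each $D$ is an up step and each $E$ is a level step.

Up to a common factor, its weight is the product of $q^h(1-p^h/A)$ over the letters $E$, where $h$ is the number of preceding letters $D$. The total exponent of $q$ is a constant minus the sum of the positions of the three letters $D$. It can therefore be removed by rescaling the variables.

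Now let $A\to\infty$ along the parameters $a_k$, with $L=\lfloor\epsilon A\rfloor$. The limit is $m_j=\exp(-\epsilon p^j)$, which satisfies (16).

*Case $q<1$.* Letting $k,l\to\infty$, we may assume that $a=b=\ell=1/(1-q)$. Then $a_h=b_h=c_h=\ell$. With $[j]!=[1]\cdots[j]$, we have

$$(E^L)_{j,j-i}=\binom Li\ell^{L-i}\frac{[j]!}{[j-i]!}.$$

Take $L=\lfloor\epsilon R\rfloor$, divide (15) by $\ell^{2M+L+R-3}R^3[3]!/6$, and let $R\to\infty$. The surviving paths have three down steps, all within the two long blocks. If $i$ of them lie in $E^L$, summing over $i$ gives

$$m_j=\sum_{i=0}^j\binom3i\epsilon^i\frac{[j]!\,[3-i]!}{[j-i]!\,[3]!}=1+\frac{3\epsilon(1-q^j)}{1-q^3}+O(\epsilon^2).$$

This proves the claim.

Set the first $M$ variables equal to $x/M$ and the others equal to $1/M$, and let $M\to\infty$. We conclude that

$$\sum_{j=0}^3\binom3jm_jx^j=(1+\epsilon C)(1+x)^3+\epsilon C'(1+px)^3+O(\epsilon^2)$$

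is real-rooted for every $\epsilon>0$. Substitute $x=-1+\epsilon^{1/3}v$, divide by $\epsilon$, and let $\epsilon\to0$. The limit $v^3+C'(1-p)^3$ must be real-rooted. Its constant term is nonzero, so it has two nonreal zeros. This contradiction proves (c). ∎
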